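\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\dbar{\bar\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The Resolution of Planar Electrical Impedance Tomography:\\
Sharp Dependence on Depth, Noise and the Number of Electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work we determine how finely a conductivity can be resolved, at a given depth, from noisy measurements with finitely many electrodes. We treat the nonlinear inverse problem for the complete electrode model on a simply connected planar Lipschitz domain, for conductivities in a ball of $C^s$, $s>1$, that are unknown up to the boundary. For electrode spacing $\rho$ and noise level $\delta=\eps^{s+1}$, the data determine the conductivity at depth $t$ with local root mean square error $O(h^s)$, where $h=\rho+(t+\eps)/\log(2+t/\eps)$. The second term cannot be improved at any point, and the first cannot be improved at any fixed positive depth. In particular, the optimal $L^2$ error with $L$ electrodes has the exact order $(1/L+1/|\log\delta|)^s$. For $s>3$ and $\delta\le\rho^2$, this accuracy is attained by a continuation method which, after a search in a fixed finite set, solves only convex problems. We also obtain an a posteriori bound for the error with respect to the true conductivity, and a graded mesh of $O(L|\log\delta|)$ elements matched to the resolution.
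\end{abstract}

\section{Introduction}\label{sec:intro}
Electrical impedance tomography (EIT) seeks the conductivity inside a body from electrical measurements on its surface. Currents are driven through a finite number of electrodes, and the voltages on the same electrodes are recorded. The standard description of this experiment is the complete electrode model (CEM) \cite{CING,SCI}, which accounts for the gaps between the electrodes, their shunting effect and the contact impedances. The inverse problem is nonlinear and exponentially ill-posed \cite{Man}, and in practice the images deteriorate quickly with the distance from the electrodes.

This loss of resolution is central to the design of discretizations. Jin, Xu and Zou \cite{JXZ} developed an adaptive finite element method for Tikhonov-regularized EIT, and proved that a subsequence converges to a solution of the optimality system; see also \cite{JX}. In their experiments the middle of the domain was hardly refined, which they attributed to the lower resolving power of the data there. They left open the reliability and optimality of adaptive methods for the inverse problem, the role of the noise level, and the regularizing effect of stopping by the error estimator. Behind these issues lies a question that does not depend on any algorithm: given the electrodes and the noise level, on what length scale is the conductivity determined near a given point? Its answer fixes both the mesh one should aim for and the accuracy one can ask of a method.

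Three lines of earlier work bear on this question. First, for continuum data there are logarithmic stability estimates in global norms; see \cite{Al88} and, in the plane, \cite{BFR,CFR,San}. They make no distinction between interior points, although boundary values are recovered with Lipschitz stability \cite{Al90}. Second, the influence of depth has been quantified for linearized problems \cite{AlSa,Dob,NUW}, and for distinguishing a single localized perturbation from a homogeneous background \cite{AlSc,GK,GH20}. Winkler and Rieder \cite{WR} designed conductivity meshes on this basis. Third, CEM data with electrode spacing $\rho$ approximate continuum data to order $\rho$ \cite{Hyv}, and to higher algebraic order if the conductivity is known near the boundary and the electrodes are very small \cite{GH21}. Combined with logarithmic stability, this guarantees only a logarithmic gain from adding electrodes. Harrach \cite{Har} proved that sufficiently many electrodes determine a conductivity from a finite-dimensional family, without a bound on their number, and Felisi and Rondi \cite{FR} proved convergence of a fully discrete regularization. To the best of our knowledge, no sharp local estimate was available for the nonlinear problem with general conductivities, even for continuum data.

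In this paper we answer the question in the plane. Let the conductivities lie in a ball of $C^s$, $s>1$, let $\delta$ be the noise level, and put $\eps=\delta^{1/(s+1)}$. We show that the resolution at depth $t$ is
\begin{equation}\label{eq:h}
 h_\delta(t)=\rho+\frac{t+\eps}{\log(2+t/\eps)},
\end{equation}
with $h_0(t)=\rho$. Precisely, two conductivities whose data differ by at most $\delta$ differ by at most $c\,h_\delta(t)^s$ in root mean square on every disc of radius $t/2$ centred at depth $t$ (Theorem \ref{thm:main}). No linearization, smallness assumption or knowledge near the boundary is involved. Thus the logarithm of the noise level divides the depth, while the electrode spacing enters additively. The second term in \eqref{eq:h} is optimal at every point, and the first is optimal at every fixed positive depth (Theorem \ref{thm:lower}). For $s>3$ and $\delta\le\rho^2$, the accuracy is attained by successive refinement, starting from any admissible conductivity whose misfit is below a constant independent of $\delta$ and of the number of electrodes (Theorem \ref{thm:alg}).

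The proof has two main ingredients. The first is a family of complex geometrical optics solutions attached to each boundary point and each depth. We use the quadratic phases of Bukhgeim \cite{Buk} in the first-order system of Brown and Uhlmann \cite{BU}, and average over the centre of the phase as in \cite{BIY,AFR}. As in \cite{AlSc,GK,WR}, a M\"obius map fixes the depth. The new point is that a high-order amplitude and the similarity principle make the estimates uniform in the depth for a variable conductivity. The second ingredient is a Carleman estimate for the CEM, in which vanishing electrode means take the place of vanishing Cauchy data. It shows that electrodes reproduce exponentially growing solutions up to a boundary layer, for all frequencies below a multiple of $1/\rho$. A related restriction on the Carleman parameter occurs in the work of Ervedoza and de Gournay \cite{EG} on finite difference models in dimension $d\ge3$. The lower bound combines Mandache's low-rank argument \cite{Man} with the Borsuk--Ulam theorem, as used in approximation theory \cite{DHM}.

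The paper is organized as follows. Section \ref{sec:prelim} describes the model and the error measure, and Section \ref{sec:special} constructs the special solutions. The upper and lower bounds are proved in Section \ref{sec:stab}, and the consequences for adaptive reconstruction in Section \ref{sec:adapt}. We identify $\mathbb R^2$ with $\mathbb C$, write $\partial,\dbar$ for the Wirtinger derivatives, and set $B_r=B(0,r)$. The symbols $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ stand for the $L^2(\Omega)$ and Euclidean products, extended bilinearly to complex arguments. We write $\|\cdot\|_2$ for the $L^2$ norm on $\Omega$ or on the plane, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the induced matrix norm. The generic constant $c$, and those implicit in $\asymp$, depend only on $\Omega$ and on the fixed parameters $\kappa,z_0,s,\lambda,M$ below.

\section{Preliminaries}\label{sec:prelim}
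In this section we recall the CEM and introduce the quantities to be estimated.

\subsection{Complete electrode model}
Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected Lipschitz domain with boundary $\Gamma$ and diameter $r_1$, and let $t(x)=\dist(x,\Gamma)$. The electrodes $e_1,\dots,e_L\subset\Gamma$ are disjoint closed arcs with known contact impedances $z_l$. We assume that $\Gamma$ can be partitioned into arcs $\Gamma_l\supset e_l$ with
\begin{equation}\label{eq:electrodes}
 |\Gamma_l|\le\rho\le1,\qquad |e_l|\ge\kappa\rho,\qquad z_l\ge z_0,
\end{equation}
where $\kappa,z_0>0$ are fixed. In particular $L\asymp1/\rho$.

Let $\mathbb R^L_\diamond$ be the space of vectors with zero sum. Given a conductivity $\sigma$ and a current $I\in\mathbb R^L_\diamond$, the CEM asks for $(u,U)\in H^1(\Omega)\times\mathbb R^L_\diamond$ such that
\begin{equation}\label{eq:cem}
 (\sigma\nabla u,\nabla v)+\sum_{l}z_l^{-1}(u-U_l,v-V_l)_{L^2(e_l)}=\langle I,V\rangle\quad\forall(v,V)\in H^1(\Omega)\times\mathbb R^L.
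\end{equation}
The data form the symmetric map $R(\sigma):I\mapsto U$ \cite{SCI}. Let $[v]_l$ be the mean of $v$ over $e_l$. Testing with $(0,V)$ and with $(v,([v]_l)_l)$ shows that \eqref{eq:cem} is equivalent to $U=\mathcal U(u,I):=([u]_l+z_lI_l/|e_l|)_l$ and
\begin{equation}\label{eq:red}
 a_\sigma(u,v):=(\sigma\nabla u,\nabla v)+\sum_lz_l^{-1}(u-[u]_l,v-[v]_l)_{L^2(e_l)}=\sum_lI_l[v]_l\quad\forall v\in H^1(\Omega).
\end{equation}
We call a solution of \eqref{eq:red}, which is unique up to a constant, an \emph{electrode potential} of $\sigma$ with current $I$. Complex currents are allowed. If $u_j$ is an electrode potential of $\sigma_j$ with current $I^j$, then testing each equation with the other solution gives
\begin{equation}\label{eq:ident}
 \langle(R(\sigma_2)-R(\sigma_1))I^1,I^2\rangle=((\sigma_1-\sigma_2)\nabla u_1,\nabla u_2).
\end{equation}

We use the following standard properties of Lipschitz domains, for $x_0\in\Gamma$ and $0<h\le r$.
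\begin{itemize}
\item[(G1)] $B(x_0,r)\setminus\overline\Omega$ contains a disc of radius $r/c$, and so does $B(x_0,r)\cap\Omega$ if $r\le r_1$.
\item[(G2)] $\Gamma\cap B(x_0,r)$ has length at most $cr$, and $\{t<h\}\cap B(x_0,r)$ has area at most $chr$.
\item[(G3)] For small $\rho$ there are sets $D_l\subset\Omega$ of bounded overlap, within distance $c\rho$ of $e_l$, such that
\[
 \|v-[v]_l\|_{L^2(\Gamma_l)}\le c\rho^{1/2}\|\nabla v\|_{L^2(D_l)}.
\]
There are also functions $\zeta_l$, vanishing on $\Omega\setminus D_l$ and on $\Gamma\setminus e_l$, with $[\zeta_l]_l=1$ and $|\zeta_l|+\rho|\nabla\zeta_l|\le c$. In particular $|a_\sigma(v,\zeta_l)|\le c\|\nabla v\|_{L^2(D_l)}$.
\end{itemize}
Let $V_0=\{v\in H^1(\Omega):[v]_l=0\ \forall l\}$. Since $v-\sum_l[v]_l\zeta_l\in V_0$, a function $u$ is an electrode potential if and only if $a_\sigma(u,\cdot)$ vanishes on $V_0$, and then $I_l=a_\sigma(u,\zeta_l)$.

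\begin{lemma}\label{lem:cons}
Let $\sigma$ be Lipschitz, $w\in H^2(\Omega)$ and $g=-\nabla\cdot(\sigma\nabla w)$. Then
\[
 |a_\sigma(w,v)-(g,v)|\le c\rho^{1/2}\sum_l\|\nabla w\|_{L^2(\Gamma_l)}\|\nabla v\|_{L^2(D_l)}\quad\forall v\in V_0.
\]
\end{lemma}
\begin{proof}
By Green's formula, the difference equals $\int_\Gamma\sigma\partial_nw\,v\,ds+\sum_lz_l^{-1}(w-[w]_l,v)_{L^2(e_l)}$. Apply (G3) to $v$, and Poincar\'e's inequality on the arc $e_l$ to $w$.
\end{proof}

The conductivity equation is equivalent to a first-order equation \cite{BU}.
\begin{lemma}\label{lem:first}
Let $\sigma$ be Lipschitz and positive on a simply connected open set, let $q=-\partial\log\sqrt\sigma$, and let $g\in L^2$ be real. If $f\in H^1_{\rm loc}$ solves $\dbar f=q\bar f-g/(4\sqrt\sigma)$, then $f=\sqrt\sigma\,\partial u$ for a real $u\in H^2_{\rm loc}$ with $-\nabla\cdot(\sigma\nabla u)=g$.
\end{lemma}
\begin{proof}
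We have $\operatorname{Im}\dbar(f/\sqrt\sigma)=\operatorname{Im}(\dbar f-q\bar f)/\sqrt\sigma=0$, so $u$ exists. Moreover
$\nabla\cdot(\sigma\nabla u)=4\operatorname{Re}\dbar(\sqrt\sigma f)=4\sqrt\sigma\operatorname{Re}(\dbar f-q\bar f)=-g$.
\end{proof}

\subsection{Admissible set and local error}
Fix $s>1$, $\lambda\in(0,1)$ and $M>1$. Let $k=\lceil s\rceil-1$ and $\gamma=\min\{s-1,1\}$, and let $C^s(\overline\Omega)$ be the space of restrictions of $C^{k,s-k}(\mathbb R^2)$ functions. The admissible set is
\[
 \cA=\{\sigma:\ \lambda\le\sigma\le\lambda^{-1},\ \|\sigma\|_{C^s(\overline\Omega)}\le M\}.
\]
Each $\sigma\in\cA$ is extended to the plane so that $\log\sigma$ is supported in a fixed disc and has $C^s$ norm at most $c$.

Noisy data for $\sigma^\dagger\in\cA$ are a linear map $R^\delta$ on $\mathbb R^L_\diamond$ with $\rho\|R^\delta-R(\sigma^\dagger)\|\le\delta$. Since $\|R(\sigma^\dagger)\|\asymp1/\rho$ when $z_l\asymp1$, the number $\delta$ is a relative noise level. The function $h_\delta$ in \eqref{eq:h} increases with $t$ and $\delta$, the quotient $h_\delta(t)/t$ decreases, and
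\[
 h_\delta\ge\ell:=\rho+\eps,\qquad h_{2\delta}\le ch_\delta.
\]
We measure errors by
\[
 \err_x(\dot\sigma)=\frac{\|\dot\sigma\|_{L^2(B(x,t(x)/2))}}{|B(x,t(x)/2)|^{1/2}},\qquad
 \tn{\dot\sigma}_\delta=\sup_{x\in\Omega}\max\Big\{\frac{\err_x(\dot\sigma)}{h_\delta(t(x))^s},\ \frac{|\dot\sigma(x)|}{(\ell+t(x))^s}\Big\}.
\]

For a function $\mu$ with $\|\mu\|_{C^s(\mathbb R^2)}\le c$, and for $x_0\in\Gamma$ and $0<r\le r_1$, we set
\[
 E(x_0,r)=r^{-1}\|\mu\|_{L^2(\Omega\cap B(x_0,r))},\qquad \beta(r)=r^s+\sup_\Omega\,(1+t/r)^{-s}|\mu|.
\]
Note that $\beta(r)$ is nondecreasing and $\beta(r)/r^s$ is nonincreasing.

\begin{lemma}\label{lem:taylor}
There holds $\beta(r)\le c(r^s+\sup_{x_0\in\Gamma}E(x_0,r))$. Further, for $x_0\in\Gamma$, $x\in\mathbb R^2$ and $|\alpha|\le k$,
\[
 r^{|\alpha|}|D^\alpha\mu(x)|\le c\beta(r)(1+|x-x_0|/r)^{s-|\alpha|}.
\]
\end{lemma}
\begin{proof}
Let $P$ be the Taylor polynomial of $\mu$ at $x_0$ of degree $k$, so that $|D^\alpha(\mu-P)(x)|\le c|x-x_0|^{s-|\alpha|}$. By (G1) and the equivalence of norms on polynomials, $r^{|\alpha|}|D^\alpha P(x_0)|\le c(r^s+E(x_0,r))$. Hence the displayed estimate holds with $r^s+E(x_0,r)$ in place of $\beta(r)$. Taking $\alpha=0$ and $x_0$ nearest to $x$ gives the first claim. The second follows from $E(x_0,r)\le c\beta(r)$.
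\end{proof}

\section{Special solutions}\label{sec:special}
We first construct solutions that probe the conductivity near a boundary point on a prescribed scale, and then approximate them by electrode potentials.

\subsection{Complex geometrical optics at a given depth}
Fix $x_0\in\Gamma$ and $0<r\le r_1$. By (G1) there is a point $x_*$ with $|x_*-x_0|\le r$ and $\dist(x_*,\Omega)\ge2r_*$, where $r_*\le r$ is a fixed multiple of $r$. The M\"obius map
\[
 y=r_*/(x-x_*)
\]
sends $\Omega$ to a domain $\widetilde\Omega\subset B_{1/2}$ with boundary $\widetilde\Gamma$. For $x\in\overline\Omega$,
\begin{equation}\label{eq:y}
 |y|\asymp\frac r{r+|x-x_0|},\qquad t(x)\le\frac r{|y|},\qquad\Big|\frac{dy}{dx}\Big|=\frac{|y|^2}{r_*}.
\end{equation}
Summing (G2) over dyadic annuli gives, for $0<h\le r$,
\begin{equation}\label{eq:yint}
 \int_\Gamma|y|^2ds\le cr,\qquad\int_\Omega|y|^4(1+t/h)^{-2}dx\le chr.
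\end{equation}

For $\omega\in\mathbb C$ and $\tau\ge2$, let $\phi_\omega(y)=2\operatorname{Im}(y-\omega)^2=4(y_1-\omega_1)(y_2-\omega_2)$ and
\[
 \cC g(y)=\frac1\pi\int\frac{g(y')}{y-y'}\,dy',\qquad Tg(\omega)=\frac{2\tau}\pi\int g\,e^{i\tau\phi_\omega}dy.
\]
The Cauchy transform $\cC$ inverts $\dbar$. The operator $T$ is the Fourier multiplier $e^{-i\xi_1\xi_2/(4\tau)}$, and so it is unitary on $L^2$. In this subsection, constants may also depend on a radius $K\ge1$ and an integer $N\ge1$, both of which are fixed in Section \ref{ssec:local}.

\begin{lemma}\label{lem:osc}
Let $g$ be supported in $B_2$, and let $G(y,\omega)=\cC(ge^{\pm i\tau\phi_\omega})(y)$. Then
\begin{align}
 \|G\|_{L^\infty(B_2\times B_K)}&\le c\tau^{-\gamma/6}\|g\|_{C^{0,\gamma}},\label{eq:osc1}\\
 \sup_{y\in B_2}\|G(y,\cdot)\|_{L^2(B_K)}&\le c\tau^{-1}\sqrt{\log\tau}\,\|g\|_{L^\infty},\label{eq:osc2}\\
 \|G\|_{L^2(B_2\times B_K)}&\le c\tau^{-1}\sqrt{\log\tau}\,\|g\|_2.\label{eq:osc3}
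\end{align}
\end{lemma}
\begin{proof}
The function $g_y=g/(y-\cdot)$ satisfies $\|g_y(\cdot+v)-g_y\|_{L^1}\le c|v|^{\gamma/2}\|g\|_{C^{0,\gamma}}$. Mollifying it on the scale $\tau^{-1/3}$ changes it by $c\tau^{-\gamma/6}\|g\|_{C^{0,\gamma}}$ in $L^1$. The Fourier transform of the mollified function has $L^1$ norm at most $c\tau^{2/3}\|g\|_{L^\infty}$. By the multiplier form of $T$, its integral against $e^{\pm i\tau\phi_\omega}$ is at most $c\tau^{-1/3}\|g\|_{L^\infty}$. This proves \eqref{eq:osc1}.

For the other two bounds, split the Cauchy kernel at $|y-y'|=1/\tau$. The inner part has $L^1$ norm $c/\tau$. By the unitarity of $T$, the squared $L^2(d\omega)$ norm of the contribution of the outer part is at most $c\tau^{-2}\int_{|y-y'|>1/\tau}|g(y')|^2|y-y'|^{-2}dy'$. Take the supremum or the integral over $y\in B_2$.
\end{proof}

The next result is a form of the similarity principle \cite{Vek}. It requires no smallness.
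\begin{lemma}\label{lem:sim}
Let $Q$ be bounded and supported in $B_2$, with $\frac1\pi\int|Q(y')||y-y'|^{-1}dy'\le b$ for all $y$. For each $p_0\in C(\overline B_2)$, the equation $p=p_0+\cC(Q\bar p)$ has a unique solution $p\in C(\overline B_2)$, and
\[
 |p(y)-p_0(y)|\le\frac{e^{2b}}\pi\int\frac{|Q(y')||p_0(y')|}{|y-y'|}\,dy'.
\]
\end{lemma}
\begin{proof}
Let $p$ be a solution. The function $v=\cC(Q\bar p)\in W^{1,4}_{\rm loc}(\mathbb C)$ vanishes at infinity and solves $\dbar v=Q\bar v+Q\bar p_0$. Put $\vartheta=\cC(Q\bar v/v)$, with $\bar v/v=0$ where $v=0$. Then $|\vartheta|\le b$ and $\dbar(e^{-\vartheta}v)=e^{-\vartheta}Q\bar p_0$. Liouville's theorem gives $v=e^\vartheta\cC(e^{-\vartheta}Q\bar p_0)$, which proves the bound and uniqueness. Existence follows from the Fredholm alternative, since $p\mapsto\cC(Q\bar p)$ is real-linear and compact.
\end{proof}

We now put
\[
 F_1=y^Ne^{\tau(y-\omega)^2},\qquad F_2=y^Ne^{-\tau(y-\omega)^2},\qquad H_j=F_j/r_*.
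\]

\begin{proposition}\label{prop:cgo}
Let $\sigma_1,\sigma_2\in\cA$. For $\tau\ge2$ and $\omega\in B_K$ there are complex solutions $u_j\in H^2(\Omega)\cap C^1(\overline\Omega)$ of $\nabla\cdot(\sigma_j\nabla u_j)=0$ with
\begin{equation}\label{eq:size}
 |\nabla u_j|\le c|y|^2|H_j|\quad\mbox{on }\overline\Omega,
\end{equation}
and with the following property. For real $\mu\in L^2(\Omega)$, let $\nu_0(y)=|y|^{2N}\mu(x)$ on $\widetilde\Omega$, extended by zero, and let $\mathcal I(\omega)=\frac\tau\pi(\mu\sqrt{\sigma_1\sigma_2}\,\nabla u_1,\nabla u_2)$. Then
\begin{equation}\label{eq:cgo}
 \|\mathcal I-T(|y|^8\nu_0)\|_{L^2(B_K)}\le c\tau^{-\gamma/12}\|\nu_0\|_2.
\end{equation}
The constants are independent of $x_0$ and $r$.
\end{proposition}
\begin{proof}
The equation and the Dirichlet form are conformally invariant, so we work in the variable $y$, with $\tilde\sigma_j(y)=\sigma_j(x_*+r_*/y)$. This function equals $1$ for $|y|<r/c$. Choose $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and set
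\[
 Q_j=-\chi\,\frac{\bar F_j}{F_j}\,\partial\log\sqrt{\tilde\sigma_j},\qquad\cS_jp=\cC(Q_j\bar p).
\]
Then $|Q_j|\le cr|y|^{-2}$, and $Q_j=0$ for $|y|<r/c$. By scaling, $\|Q_j\|_2\le c$, and Lemma \ref{lem:sim} applies to $\pm Q_j$ with $b\le c$.

Moreover $\bar y^4Q_j=g_je^{\mp i\tau\phi_\omega}$ with $\|g_j\|_{C^{0,\gamma}}\le c$. Indeed, $g_j$ is the product of $r_*\chi$, a smooth function homogeneous of degree two, and $(\partial\log\sqrt{\sigma_j})(x_*+r_*/y)$. The last factor is bounded, and its $\gamma$-H\"older constant near $y$ is at most $c|y|^{-2\gamma}$.

Let $p_j^\pm$ solve $p_j^\pm=y^4\pm\cS_jp_j^\pm$, and put $m_j=(p_j^++p_j^-)/2$ and $n_j=(p_j^+-p_j^-)/2$. Then $m_j=y^4+\cS_jn_j$. The differences $p_j^\pm-y^4$ solve the same equations with $\pm\cS_j(y^4)$ in place of $y^4$. Hence Lemma \ref{lem:sim}, \eqref{eq:osc1}, \eqref{eq:osc2} and Minkowski's inequality show that $W_j=|m_j-y^4|+|n_j|$ satisfies
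\begin{equation}\label{eq:W}
 \|W_j\|_{L^\infty(B_2\times B_K)}\le c\tau^{-\gamma/6},\qquad\sup_{y\in B_2}\|W_j(y,\cdot)\|_{L^2(B_K)}\le c\tau^{-1}\sqrt{\log\tau}.
\end{equation}

On $B_1$, both $F_jp_j^+$ and $iF_jp_j^-$ solve the homogeneous equation of Lemma \ref{lem:first}. Let $u_j^+$ and $u_j^-$ be the corresponding real solutions, and set $u_1=(u_1^+-iu_1^-)/2$ and $u_2=(u_2^++iu_2^-)/2$. Then
\[
 \sqrt{\tilde\sigma_1}\,(\partial u_1,\dbar u_1)=(F_1m_1,\overline{F_1n_1}),\qquad
 \sqrt{\tilde\sigma_2}\,(\partial u_2,\dbar u_2)=(F_2n_2,\overline{F_2m_2}).
\]
This gives \eqref{eq:size}. Since $\nabla u_1\cdot\nabla u_2=2(\partial u_1\dbar u_2+\dbar u_1\partial u_2)$, it also gives
\[
 \mathcal I(\omega)=\frac{2\tau}\pi\int\nu_0\big(e^{i\tau\phi_\omega}m_1\bar m_2+e^{-i\tau\phi_\omega}\bar n_1n_2\big)dy.
\]
We expand
\[
 m_1\bar m_2=|y|^8+\bar y^4\cS_1n_1+y^4\overline{\cS_2n_2}+(m_1-y^4)\overline{(m_2-y^4)}.
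\]
The first term yields $T(|y|^8\nu_0)$. The last term and $\bar n_1n_2$ are bounded by $W_1W_2$, so by \eqref{eq:W} they contribute at most $c\tau^{-\gamma/6}\sqrt{\log\tau}\,\|\nu_0\|_2$ in $L^2(B_K)$. For the second term, Fubini's theorem gives
\[
 \int\nu_0\bar y^4e^{i\tau\phi_\omega}\cS_1n_1\,dy=-\int\cC(\nu_0\bar y^4e^{i\tau\phi_\omega})\,Q_1\bar n_1\,dy.
\]
By \eqref{eq:osc3} and $\|Q_1n_1\|_2\le c\tau^{-\gamma/6}$, its contribution obeys the same bound. The third term is treated likewise after conjugation. This proves \eqref{eq:cgo}.
\end{proof}

\subsection{Approximation by electrode potentials}
Let $\sigma\in\cA$ and $0<h\le r_1$, and put $O=\{x:\dist(x,\Omega)<h\}$, $S=\{x\in\Omega:t(x)<h\}$ and $d=h+t$. Let $H$ be holomorphic and zero-free on $O$, with $|H'/H|\le c_1/h$. For a fixed $J>0$ we use the weight
\[
 \varpi=|H|\,(h/d)^J.
\]
In this subsection, constants may depend on $c_1$ and $J$.

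We recall H\"ormander's estimate \cite[Lemma 4.4.1]{Hor}. If $\psi$ is smooth and strictly subharmonic on an open set $O\subset\mathbb C$, there is a linear right inverse $P$ of $\dbar$ such that, whenever the right-hand side is finite,
\begin{equation}\label{eq:hor}
 \int_O|Pg|^2e^{-2\psi}\,dx\le\int_O\frac{|g|^2e^{-2\psi}}{\partial\dbar\psi}\,dx.
\end{equation}

\begin{lemma}\label{lem:solve}
There is a smooth function $\psi$ on $O$ with $e^\psi\asymp\varpi$ and $|\nabla\psi|\le|H'/H|+c/d$. For every real $g\in L^2(\Omega)$ there is $w\in H^2(\Omega)$ with $-\nabla\cdot(\sigma\nabla w)=g$ and
\[
 \|\varpi^{-1}\nabla w\|_2+h^{1/2}\|\varpi^{-1}\nabla w\|_{L^2(\Gamma)}\le c\|\varpi^{-1}d\,g\|_2.
\]
\end{lemma}
\begin{proof}
Let $Z=\{\xi:\dist(\xi,\Omega)>2h\}$ and $W(x)=\int_Z|x-\xi|^{-4}d\xi$. For $x\in O$ we have $\dist(x,Z)\ge d(x)/2$. By (G1), $Z$ contains a disc of radius $d(x)$ within distance $cd(x)$ of $x$. Thus $W\asymp d^{-2}$ and $|\nabla\log W|\le c/d$.

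Direct differentiation shows that $\partial\dbar\log W(x)$ is the variance of $2/(x-\xi)$ under the probability measure $|x-\xi|^{-4}d\xi/W(x)$ on $Z$. This measure has density at least $d^{-2}/c$ on the disc just found, so $\partial\dbar\log W\ge d^{-2}/c$. With $q=-\partial\log\sqrt\sigma$ and a constant $\Lambda\ge4\sup|q|^2+1$, set
\[
 \psi=\log|H|+\tfrac J2\log(h^2W)+\Lambda|x|^2.
\]
Then $\psi$ has the stated properties, and $\partial\dbar\psi\ge\Lambda+d^{-2}/c$.

By \eqref{eq:hor}, the map $f\mapsto P(q\bar f)$ has norm at most $1/2$ on $L^2(O,e^{-2\psi}dx)$. Extending $g$ by zero, we can therefore solve $f=P(q\bar f-g/(4\sqrt\sigma))$, with $\|\varpi^{-1}f\|_{L^2(O)}\le c\|\varpi^{-1}dg\|_2$. Lemma \ref{lem:first}, applied in $\Omega$, gives $w$.

For $x\in\Gamma$, the interior estimate for $\dbar$ and the trace inequality yield
\[
 h^{1/2}\|f\|_{L^2(\Gamma\cap B(x,h/4))}\le c\big(\|f\|_{L^2(B(x,h))}+h\|\dbar f\|_{L^2(B(x,h))}\big).
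\]
On such discs $\varpi$ varies by a bounded factor and $d\asymp h$. Summing the squares over a cover of $\Gamma$ of bounded overlap proves the trace bound.
\end{proof}

For $v\in V_0$ we define
\[
 \cN(v)=\sup\{|a_\sigma(w,v)|:\ w\in H^1(\Omega),\ \|\varpi^{-1}\nabla w\|_2\le1\}.
\]
The following is the Carleman estimate for the CEM.

\begin{lemma}\label{lem:carleman}
There is $c_0>0$ such that, if $\rho\le c_0h$, then
\begin{equation}\label{eq:carl}
 \|\varpi v/d\|_2+\|\varpi\nabla v\|_{L^2(S)}\le c\,\cN(v)\quad\forall v\in V_0.
\end{equation}
If in addition $d|H'/H|\le c_1\tau$ on $\Omega$ for some $\tau\ge1$, then
\begin{equation}\label{eq:carl2}
 \|\varpi\nabla v\|_2\le c\tau\,\cN(v)\quad\forall v\in V_0.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $v$ is real. For small $c_0$ we have $D_l\subset S$, and $\varpi$ varies by a bounded factor on $D_l\cup\Gamma_l$. Let $\chi$ be a cutoff with $\chi=1$ on $S$, $\chi=0$ for $t\ge2h$, and $|\nabla\chi|\le c/h$. Put $X=\|\chi\varpi\nabla v\|_2$ and $Y=\|\varpi v/d\|_2$.

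Take $w$ from Lemma \ref{lem:solve} with $g=\varpi^2v/d^2$. Lemma \ref{lem:cons} gives
\[
 Y^2=(g,v)\le cY\cN(v)+c(\rho/h)^{1/2}YX.
\]
Next take $w=\chi^2e^{2\psi}v$. Since $[v]_l=0$, the electrode terms in $a_\sigma(w,v)$ equal $z_l^{-1}(w,v)_{L^2(e_l)}\ge0$. Also $|\nabla\chi|+|\nabla\psi|\le c/d$ on the support of $\chi$. Hence
\[
 X^2\le cXY+c(X+Y)\cN(v),
\]
and so $X\le c(Y+\cN(v))$. Combining the two estimates proves \eqref{eq:carl} if $\rho/h$ is small.

For \eqref{eq:carl2}, repeat the second step with $\chi=1$ and $|\nabla\psi|\le c\tau/d$. This gives $\|\varpi\nabla v\|_2\le c(\tau Y+\cN(v))$.
\end{proof}

The estimate will be used through a duality argument. Suppose that $u\in H^1(\Omega)$ satisfies $|a_\sigma(u,v)|\le\theta\cN(v)$ on $V_0$. Then $a_\sigma(\cdot,v)\mapsto-a_\sigma(u,v)$ is a functional of norm at most $\theta$ on a subspace of the dual of the Hilbert space $(H^1(\Omega)/\mathbb C,\|\varpi^{-1}\nabla\cdot\|_2)$. By the Hahn--Banach theorem it is represented by some $w$ of norm at most $\theta$, and $a_\sigma(u+w,\cdot)$ vanishes on $V_0$. Thus
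\begin{equation}\label{eq:hb}
 \|\varpi^{-1}\nabla(\hat u-u)\|_2\le\theta\quad\mbox{for an electrode potential }\hat u\mbox{ of }\sigma.
\end{equation}

\begin{proposition}\label{prop:approx}
Let $\rho\le c_0h$, and let $u\in H^2(\Omega)$ solve $\nabla\cdot(\sigma\nabla u)=0$. There is an electrode potential $\hat u$ of $\sigma$, with current $I$, such that
\[
 \|\varpi^{-1}\nabla(\hat u-u)\|_2+\frac{|I|}{\sup_\Omega|H|}\le c\rho^{1/2}\|H^{-1}\nabla u\|_{L^2(\Gamma)}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cons} and \eqref{eq:carl}, we may take $\theta=c\rho^{1/2}\|H^{-1}\nabla u\|_{L^2(\Gamma)}$ in \eqref{eq:hb}. Green's formula and (G3) give
\[
 |I_l|=|a_\sigma(\hat u,\zeta_l)|\le c\rho^{1/2}\|\nabla u\|_{L^2(e_l)}+c\|\nabla(\hat u-u)\|_{L^2(D_l)}.
\]
Summing the squares proves the bound on $I$.
\end{proof}

\section{Stability analysis}\label{sec:stab}
In this section we prove the main result and its optimality. We first establish an estimate on a single scale, which is linear in the conductivity difference. We then apply it twice: on the finest scale, to control a boundary layer, and afterwards at every depth.

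\subsection{A local estimate}\label{ssec:local}
Fix $\eta\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,k$, and let $\eta_\tau=\tau^2\eta(\tau\,\cdot)$.

\begin{lemma}\label{lem:inv}
There is $K\ge1$, depending only on $\eta$, such that for $\tau\ge2$ and $\nu\in L^2$ supported in $B_{1/2}$,
\[
 \tfrac12\|\nu\|_2\le\|T\nu\|_{L^2(B_K)}+\|\nu-\nu*\eta_\tau\|_2.
\]
\end{lemma}
\begin{proof}
Let $g=\nu*\eta_\tau$, which is supported in $B_1$. Integration by parts gives
$\omega_2Tg=T(y_2g+(4i\tau)^{-1}\partial_{y_1}g)$, and likewise with the indices exchanged. Hence $\||\omega|Tg\|_2\le c\|\nu\|_2$. For large $K$, the $L^2$ norm of $Tg$ outside $B_K$ is therefore at most $\frac12\|\nu\|_2$. The claim follows because $T$ is unitary.
\end{proof}

We fix this $K$, and put $N=\lceil100s/\gamma\rceil$. Given $\sigma_1,\sigma_2\in\cA$, $x_0\in\Gamma$, $r\le r_1$, $\tau\ge r/r_*$ and $\omega\in B_K$, let
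\[
 h=r/\tau,\qquad\Xi=e^{(K+1)^2\tau},
\]
so that $\Xi^{-1}\le|e^{\pm\tau(y-\omega)^2}|\le\Xi$ on $\Omega$, and $\tau\le\Xi$. On $O$ we have $|y|\le1$ and $|H_j'/H_j|\le c/h$.

Suppose that $\rho\le c_0h$. We apply Proposition \ref{prop:approx}, with $H=H_j$ and $J=s+1$, to the solutions $u_j$ of Proposition \ref{prop:cgo}. By \eqref{eq:size} and \eqref{eq:yint}, we obtain electrode potentials $\hat u_j$ of $\sigma_j$, with currents $I^j$, such that
\begin{equation}\label{eq:uhat}
 \|(d/h)^{s+1}H_j^{-1}\nabla(\hat u_j-u_j)\|_2\le c(\rho r)^{1/2},\qquad|I^j|\le c\,\Xi\,(\rho/r)^{1/2}.
\end{equation}
They define the \emph{test functional}
\[
 \Theta(\dot\sigma)=\tau(\dot\sigma\nabla\hat u_1,\nabla\hat u_2).
\]
Let $\dot\sigma$ be real with $\|\dot\sigma\|_{C^s(\overline\Omega)}\le2M$, extended to the plane. We take $\mu=\dot\sigma/\sqrt{\sigma_1\sigma_2}$ in the definitions of $E$ and $\beta$.

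\begin{proposition}\label{prop:local}
There is $\tau_0$ such that for $x_0\in\Gamma$, $r\le r_1$, $\tau\ge\tau_0$ and $h=r/\tau\ge\rho/c_0$,
\[
 E(x_0,r)\le c\Big(\tau^{-s}\beta(r)+\big(\tau^{-1/2}+(\rho/h)^{1/2}\big)\beta(h)+\sup_{\omega\in B_K}|\Theta(\dot\sigma)|\Big).
\]
\end{proposition}
\begin{proof}
Let $\nu_0$ and $\mathcal I$ be as in Proposition \ref{prop:cgo}, and let $\nu=|y|^8\nu_0$. By \eqref{eq:y}, $E(x_0,r)\le c\|\nu\|_2$.

\emph{Step 1: the electrode error.} We have $|\dot\sigma|\le c\beta(h)(d/h)^s$ and $|H_1H_2|\le cr^{-2}$. Thus \eqref{eq:size}, \eqref{eq:uhat} and \eqref{eq:yint} imply
\begin{align*}
 |\Theta(\dot\sigma)-\pi\mathcal I(\omega)|
 &\le c\tau\beta(h)r^{-2}\Big(\big\||y|^2h/d\big\|_2(\rho r)^{1/2}+\rho r\Big)\\
 &\le c\tau\beta(h)\frac{(\rho h)^{1/2}}r=c(\rho/h)^{1/2}\beta(h).
\end{align*}

\emph{Step 2: the remainder in \eqref{eq:cgo}.} By \eqref{eq:y}, $|\nu_0|\le c\beta(r)|y|^{2N-s}$. On the set where $|y|^8\le\tau^{-\gamma/24}$, this is at most $c\tau^{-s}\beta(r)$, because $(2N-s)\gamma\ge192s$. Hence
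\[
 \|\nu_0\|_2\le\tau^{\gamma/24}\|\nu\|_2+c\tau^{-s}\beta(r).
\]
Together with \eqref{eq:cgo} and Step 1, this gives
\begin{equation}\label{eq:Tnu}
 \|T\nu\|_{L^2(B_K)}\le c\Big(\sup_\omega|\Theta(\dot\sigma)|+(\rho/h)^{1/2}\beta(h)+\tau^{-s}\beta(r)+\tau^{-\gamma/24}\|\nu\|_2\Big).
\end{equation}

\emph{Step 3: the high frequencies.} On $\widetilde\Omega$, $\nu$ coincides with $G(y)=|y|^{2N+8}\mu(x_*+r_*/y)$. By Lemma \ref{lem:taylor} and $r^s\le\beta(r)$, the function $y\mapsto\mu(x_*+r_*/y)$ has $C^s$ norm at most $c2^{2js}\beta(r)$ on the annulus $|y|\asymp2^{-j}$, $j\ge0$. Since $N\ge s$, it follows that $\|G\|_{C^s(B_1)}\le c\beta(r)$. Therefore $|\nu-\nu*\eta_\tau|\le c\tau^{-s}\beta(r)$ at distance more than $1/\tau$ from $\widetilde\Gamma$.

Now let $y\in\widetilde\Omega$ be within distance $2/\tau$ of a point $y'\in\widetilde\Gamma$. Then $t(x)\le4h|y|^{-2}$. For $|y|\ge4/\tau$ this follows from $t(x)\le r_*|y-y'|/|yy'|$, and for $|y|<4/\tau$ from \eqref{eq:y}. Hence $|\nu(y)|\le c\beta(h)$. By \eqref{eq:yint}, the curve $\widetilde\Gamma$ has length at most $c$, so its $1/\tau$-neighbourhood has area at most $c/\tau$. Consequently,
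\[
 \|\nu-\nu*\eta_\tau\|_2\le c\big(\tau^{-s}\beta(r)+\tau^{-1/2}\beta(h)\big).
\]
We insert this bound and \eqref{eq:Tnu} into Lemma \ref{lem:inv}. For large $\tau_0$, the last term of \eqref{eq:Tnu} is absorbed on the left.
\end{proof}

\subsection{The resolution estimate}
Let $A\ge\max\{3,\tau_0,1/c_0,20(K+1)^2\}$ be a large constant. The test functionals \emph{of level $\delta$} are those with $x_0\in\Gamma$, $\omega\in B_K$, and
\begin{equation}\label{eq:level}
 A^2\ell\le r\le r_1,\qquad\tau=\max\big\{A,\ A^{-1}\min\{r/\rho,\log(2+r/\eps)\}\big\}.
\end{equation}
For these, $h=\min\{r/A,A\max\{\rho,r/\log(2+r/\eps)\}\}$ and $\Xi^{20}\le c(2+r/\eps)$. Since $r\ge A^2\ell$, we obtain
\begin{equation}\label{eq:levelprop}
 h\ge A\rho,\qquad h\ge\ell,\qquad h\asymp h_\delta(r),\qquad\Xi^{20}\delta/r\le c\eps^s\le ch^s,
\end{equation}
with constants depending on $A$.

\begin{proposition}\label{prop:linear}
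Let $A$ be sufficiently large, $\sigma_1,\sigma_2\in\cA$, $\|\dot\sigma\|_{C^s(\overline\Omega)}\le2M$ and $b\ge1$. If $|\Theta(\dot\sigma)|\le bh^s$ for all test functionals of level $\delta$, then $\tn{\dot\sigma}_\delta\le cb$.
\end{proposition}
\begin{proof}
The claim is trivial if $A^2\ell>r_1$. Otherwise, first take $r=A^2\ell$. Since $\tau\ge A$, $\rho/h\le1/A$ and $\beta(h)\le\beta(r)$, Lemma \ref{lem:taylor} and Proposition \ref{prop:local} give
\[
 \beta(r)\le c\big(A^{-1/2}\beta(r)+br^s\big),
\]
with $c$ independent of $A$. For large $A$, which we now fix, this yields $\beta(\ell)\le\beta(r)\le cb\ell^s$. Hence
\begin{equation}\label{eq:crude}
 \beta(r')\le cb\,(r')^s\quad\mbox{for all }r'\ge\ell,\qquad|\dot\sigma|\le cb(\ell+t)^s\quad\mbox{in }\Omega.
\end{equation}

Now let $x\in\Omega$ and $r=2t(x)$. If $r<A^2\ell$, the required bound on $\err_x(\dot\sigma)$ follows from \eqref{eq:crude}. Otherwise, let $x_0\in\Gamma$ be nearest to $x$, so that $B(x,t(x)/2)\subset B(x_0,r)$. By Proposition \ref{prop:local}, \eqref{eq:crude} and \eqref{eq:levelprop},
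\[
 \err_x(\dot\sigma)\le cE(x_0,r)\le cb\big((r/\tau)^s+h^s\big)\le cb\,h_\delta(t(x))^s.\qedhere
\]
\end{proof}

We can now state the main result of this work.

\begin{theorem}\label{thm:main}
Let $s>1$, and let the electrodes satisfy \eqref{eq:electrodes}. There is a constant $c$, depending only on $\Omega,\kappa,z_0,s,\lambda$ and $M$, with the following property. If $\delta\ge0$ and $\sigma_1,\sigma_2\in\cA$ satisfy $\rho\|R(\sigma_1)-R(\sigma_2)\|\le\delta$, then $\tn{\sigma_1-\sigma_2}_\delta\le c$. In particular, with $\eps=\delta^{1/(s+1)}$ and $t=t(x)$,
\[
 \err_x(\sigma_1-\sigma_2)\le c\Big(\rho+\frac{t+\eps}{\log(2+t/\eps)}\Big)^s\qquad\mbox{for all }x\in\Omega.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:ident}, \eqref{eq:uhat} and \eqref{eq:levelprop}, every test functional of level $\delta$ satisfies
\[
 |\Theta(\sigma_1-\sigma_2)|\le\tau(\delta/\rho)|I^1||I^2|\le c\,\Xi^3\delta/r\le ch^s.
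\]
Apply Proposition \ref{prop:linear}.
\end{proof}

\begin{remark}
For the continuum model, one uses $u_j$ in place of $\hat u_j$, whose boundary currents have $L^2(\Gamma)$ norm at most $c\,\Xi r^{-1/2}$. The same proof then gives the theorem with $\rho=0$, where $\delta>0$ bounds the $L^2(\Gamma)$ operator norm of the difference of the Neumann-to-Dirichlet maps.
\end{remark}

\subsection{Optimality}
We define the local modulus of continuity by
\[
 \mathcal E_\delta(x)=\sup\{\err_x(\sigma_1-\sigma_2):\ \sigma_1,\sigma_2\in\cA,\ \rho\|R(\sigma_1)-R(\sigma_2)\|\le\delta\}.
\]
For such a pair, the data $R^\delta=R(\sigma_1)$ are consistent with both conductivities. Hence every reconstruction method has worst-case local error at least $\mathcal E_\delta(x)/2$.

\begin{theorem}\label{thm:lower}
For $0\le\delta\le1$, $x\in\Omega$ and $t=t(x)$,
\[
 \mathcal E_\delta(x)\ge\frac1c\Big(\rho t+\frac{t+\eps}{\log(2+t/\eps)}\Big)^s.
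\]
\end{theorem}
\begin{proof}
Let $u_I$ be the electrode potential of the conductivity $1$ with current $I$. The energy estimate and \eqref{eq:electrodes} show that its boundary flux $I_l/|e_l|+z_l^{-1}([u_I]_l-u_I)$ has $L^2(\Gamma)$ norm at most $c\rho^{-1/2}|I|$. On a Lipschitz domain, a harmonic function with Neumann data in $L^2(\Gamma)$ lies in $H^{3/2}(\Omega)$, with the corresponding bound \cite{JK,Ver}. Since $H^{1/2}(\Omega)\subset L^4(\Omega)$, H\"older's inequality gives
\begin{equation}\label{eq:L4}
 \|\nabla u_I\|^2_{L^2(\Omega\cap B(x,r))}\le cr|I|^2/\rho\qquad\mbox{for all }r>0.
\end{equation}

Let $\sigma-1$ be supported in a disc $D$, with $|\sigma-1|\le1/2$. For vector fields $F,G\in L^2(\Omega\cap D)$, let $w$ solve $a_\sigma(w,v)=-((\sigma-1)F,\nabla v)$ for all $v$, and put
\[
 \mathcal B_\sigma(F,G)=((\sigma-1)(F+\nabla w),G).
\]
This bilinear form depends continuously on $\sigma\in L^\infty$ and has norm at most $2\|\sigma-1\|_{L^\infty}$. By \eqref{eq:ident},
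\begin{equation}\label{eq:B}
 \langle(R(1)-R(\sigma))I,I'\rangle=\mathcal B_\sigma(\nabla u_I,\nabla u_{I'}).
\end{equation}
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Below, $c_2>0$ is a sufficiently small constant.

If $t\le\eps$, take $\sigma=1+c_2\eps^s\chi((\cdot-x)/\eps)\in\cA$. By \eqref{eq:L4} and \eqref{eq:B}, $\rho\|R(\sigma)-R(1)\|\le cc_2\eps^{s+1}\le\delta$. Since $\err_x(\sigma-1)=c_2\eps^s$, the claim follows.

If $t>\eps$, set
\[
 n=\min\{L,\lceil(s+1)\log_2(2+t/\eps)\rceil\},\qquad p=4n^2,\qquad h=t/(12n).
\]
Choose $2p$ disjoint discs $B(x_i,h)$ in $D=B(x,t/2)$. For $\alpha\in[-1,1]^{2p}$, put
\[
 \sigma_\alpha=1+c_2h^s\sum_i\alpha_i\chi((\cdot-x_i)/h)\in\cA.
\]
We claim that every continuous odd map $[-1,1]^{2p}\to\mathbb R^p$ has a zero with at least $p$ coordinates equal to $\pm1$. Indeed, for $v$ in the unit sphere of $\mathbb R^{p+1}$, the polynomial $P_v(\xi)=\sum_{j=0}^pv_j\xi^j$ has at most $p$ zeros. By compactness there is $\theta>0$ such that, for every $v$, at least $p$ of the numbers $|P_v(i)|$, $1\le i\le2p$, are at least $\theta$. Truncating $P_v(i)/\theta$ to $[-1,1]$ defines a continuous odd map $v\mapsto\alpha$. The Borsuk--Ulam theorem, applied to the composition, proves the claim. For such a zero, $\err_x(\sigma_\alpha-\sigma_{-\alpha})\ge c_2h^s/3$.

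If $n=L$, we apply the claim to the entries of $R(\sigma_\alpha)-R(\sigma_{-\alpha})$, and obtain a pair with identical data. Otherwise, we apply it to the restriction of $\mathcal B_{\sigma_\alpha}-\mathcal B_{\sigma_{-\alpha}}$ to the $2n$-dimensional space of gradients of real harmonic polynomials of degree at most $n$. For real $I$, the function $\partial u_I$ is holomorphic in $B(x,t)$. By orthogonality of the monomials, $\nabla u_I$ is within $2^{-n}\|\nabla u_I\|_{L^2(B(x,t))}$ of this space in $L^2(D)$. Therefore \eqref{eq:L4} and \eqref{eq:B} give
\[
 \rho\|R(\sigma_\alpha)-R(\sigma_{-\alpha})\|\le cc_2h^s2^{-n}t\le2^{-n}t^{s+1}\le\delta.
\]
In both cases $\mathcal E_\delta(x)\ge(t/n)^s/c$. Since $L\le c/\rho$, this is the assertion.
\end{proof}

Thus $\mathcal E_\delta(x)\asymp h_\delta(t(x))^s$ wherever the second term in \eqref{eq:h} is at least $\rho$, and for all $\rho$ and $\delta\le1$ on any compact subset of $\Omega$. Moreover, any $\sigma\in\cA$ that fits the data to within the noise level attains this accuracy at all points at once.

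\begin{corollary}\label{cor:global}
For $0\le\delta\le1$,
\[
 \sup\{\|\sigma_1-\sigma_2\|_2:\ \sigma_1,\sigma_2\in\cA,\ \rho\|R(\sigma_1)-R(\sigma_2)\|\le\delta\}\asymp\Big(\frac1L+\frac1{\log(2+1/\delta)}\Big)^s.
\]
\end{corollary}
\begin{proof}
For the upper bound, cover $\Omega$ by discs $B(x,t(x)/2)$ of bounded overlap, and use $h_\delta(t)\le h_\delta(r_1)$. For the lower bound, apply Theorem \ref{thm:lower} at a point of maximal depth.
\end{proof}

\section{Adaptive reconstruction}\label{sec:adapt}
Now let $R^\delta$ be noisy data for $\sigma^\dagger\in\cA$. We show that the resolution can be reached by successive refinement, and then discuss finite element discretizations.

\subsection{A continuation method}
The idea is to estimate the numbers $\Theta(\sigma^\dagger-\sigma)$ from the data, where $\sigma$ is the current iterate, and then to use the linearity of Proposition \ref{prop:linear}. This requires currents that generate the special solutions for the unknown $\sigma^\dagger$. We select them by least squares, which plays the role of Nachman's boundary integral equation \cite{Nac}. An iteration based on complex geometrical optics, for finite-dimensional unknowns in dimension $d\ge3$, was given in \cite{AS}.

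Let $s>3$ and $J=\min\{1,(s-3)/3\}$. We take $A$ so large that Lemma \ref{lem:carleman} also applies with this $J$ whenever $h\ge A\rho$. For a test functional $\Theta$ with $\sigma_1=\sigma_2=\sigma$, put
\[
 \varpi_\pm=|e^{\pm\tau(y-\omega)^2}|\,(h/d)^J.
\]
Then $\varpi_+\varpi_-\le1$, and by \eqref{eq:y} both weights satisfy the hypothesis of \eqref{eq:carl2}. Let $(I,w)\in\mathbb C^L_\diamond\times H^1(\Omega)$ minimize
\begin{equation}\label{eq:ls}
 \mathcal J(I,w)^2=\|\varpi_+^{-1}\nabla(w-\hat u_1)\|_2^2+\sup_{\|\varpi_+\nabla v\|_2\le1}\Big|a_\sigma(w,v)-\sum_lI_l[v]_l\Big|^2
\end{equation}
subject to $\mathcal U(w,I)=R^\delta I$. This is a coercive linear least-squares problem. We set
\begin{equation}\label{eq:S}
 S_\Theta=\tau\langle(R(\sigma)-R^\delta)I,I^2\rangle.
\end{equation}

\begin{lemma}\label{lem:estimate}
There is a constant $b_0\ge1$ with the following property. For every $B\ge1$ there is $h_B>0$ such that, if $\delta\le\min\{\delta',\rho^2\}$ and $\sigma\in\cA$ satisfies $\tn{\sigma^\dagger-\sigma}_{\delta'}\le B$, then every test functional of level $\delta'$ with $\sigma_1=\sigma_2=\sigma$ and $h\le h_B$ satisfies
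\[
 |S_\Theta-\Theta(\sigma^\dagger-\sigma)|\le b_0h^s.
\]
\end{lemma}
\begin{proof}
Let $\dot\sigma=\sigma^\dagger-\sigma$, and let $c_B$ denote constants that may depend on $B$. We note that $\tau\le r_1/h$, $\delta/\rho\le\delta^{1/2}$ and, by \eqref{eq:levelprop}, $\Xi^{10}\delta^{1/2}\le ch^{s/2}$. In particular,
\[
 \theta:=\tau^{1+J}h^s+\Xi^2\delta^{1/2}\le c.
\]

\emph{Step 1: the sources.} We claim that
\begin{equation}\label{eq:src}
 \|\varpi_+^{-1}\dot\sigma\nabla\hat u_1\|_2+\|\varpi_-^{-1}\dot\sigma\nabla\hat u_2\|_2\le c_B\tau^Jh^s.
\end{equation}
By \eqref{eq:y} and \eqref{eq:levelprop}, we have $\err_x(\dot\sigma)\le c_Bh^s|y|^{-s}$ and $d/h\le2\tau/|y|$. Also $|y|$ varies by a bounded factor on $B(x,t(x)/2)$. Covering $\Omega$ by such discs and using \eqref{eq:size} proves \eqref{eq:src} with $u_j$ in place of $\hat u_j$, since $N\ge s+1$ and $\int_\Omega|y|^4dx\le cr^2$. For $\hat u_j-u_j$, use $|\dot\sigma|\le Bd^s$ and \eqref{eq:uhat}.

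\emph{Step 2: the minimal value.} For $v\in V_0$ we have $a_{\sigma^\dagger}(\hat u_1,v)=(\dot\sigma\nabla\hat u_1,\nabla v)$. By \eqref{eq:src}, \eqref{eq:carl2} and \eqref{eq:hb}, there is an electrode potential $u^\dagger$ of $\sigma^\dagger$, with current $I^\dagger$, such that
\[
 \|\varpi_+^{-1}\nabla(u^\dagger-\hat u_1)\|_2\le c_B\tau^{1+J}h^s.
\]
Its residual in \eqref{eq:ls} is $-(\dot\sigma\nabla u^\dagger,\nabla v)$, and so $\mathcal J(I^\dagger,u^\dagger)\le c_B\theta$.

For $V\in\mathbb C^L$, let $\zeta(V)=\sum_lV_l\zeta_l$. It is supported in $\overline S$, where $\Xi^{-1}/c\le\varpi_\pm\le\Xi$. Testing with $\zeta(\overline{I-I^1})$ shows that every pair $(I,w)$ satisfies
\begin{equation}\label{eq:I}
 |I-I^1|\le c\,\Xi\,\mathcal J(I,w).
\end{equation}
Hence $|I^\dagger|\le c_B\Xi$, and $V=(R^\delta-R(\sigma^\dagger))I^\dagger$ satisfies $|V|\le c_B\Xi\delta^{1/2}$. Normalize $u^\dagger$ by $\mathcal U(u^\dagger,I^\dagger)=R(\sigma^\dagger)I^\dagger$. Then $(I^\dagger,u^\dagger+\zeta(V))$ satisfies the constraint, and its value of $\mathcal J$ is at most $c_B\theta$. Thus the minimizer $(I,w)$ satisfies $\mathcal J(I,w)\le c_B\theta$ and $|I|\le c_B\Xi$.

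\emph{Step 3: the selected current.} Let $u$ be the electrode potential of $\sigma^\dagger$ with the minimizing current $I$, normalized by $\mathcal U(u,I)=R(\sigma^\dagger)I$. Let $V'=(R^\delta-R(\sigma^\dagger))I$. The constraint implies that $v=u+\zeta(V')-w\in V_0$. For every $\varphi\in H^1(\Omega)$,
\[
 a_{\sigma^\dagger}(v,\varphi)=\sum_lI_l[\varphi]_l-a_\sigma(w,\varphi)-(\dot\sigma\nabla w,\nabla\varphi)+a_{\sigma^\dagger}(\zeta(V'),\varphi).
\]
By Steps 1 and 2, this is bounded by $c_B\theta\|\varpi_+\nabla\varphi\|_2\le c_B\theta\|\varpi_-^{-1}\nabla\varphi\|_2$. Estimate \eqref{eq:carl2} with the weight $\varpi_-$ bounds $v$. Since $\varpi_-\le\varpi_+^{-1}$, we conclude that
\[
 \|\varpi_-\nabla(u-\hat u_1)\|_2\le c_B\tau\theta.
\]

\emph{Step 4: conclusion.} By \eqref{eq:ident},
\[
 S_\Theta-\Theta(\dot\sigma)=\tau(\dot\sigma\nabla(u-\hat u_1),\nabla\hat u_2)-\tau\langle V',I^2\rangle.
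\]
Step 3, \eqref{eq:src}, \eqref{eq:I} and \eqref{eq:uhat} now give
\begin{align*}
 |S_\Theta-\Theta(\dot\sigma)|&\le c_B\tau^{2+J}\theta h^s+c\,\Xi^3\delta/r+c_B\Xi^3\delta^{1/2}\theta\\
 &\le ch^s+c_B\big(\tau^{3+2J}h^s+\Xi^5\delta^{1/2}\big)h^s+c_B\Xi^5\delta.
\end{align*}
Here $\tau^{3+2J}h^s\le ch^{s-3-2J}$ with $s-3-2J>0$, and $\Xi^5\delta^{1/2}\le ch^{s/2}$. By \eqref{eq:levelprop}, also $\Xi^5\delta\le cr\Xi^{-15}h^s\le ch^{s+1}$. For small $h$, the terms involving $c_B$ therefore sum to at most $h^s$.
\end{proof}

The method is given in Algorithm \ref{alg}. Its first step requires only a search in a fixed finite subset of $\cA$. Indeed, $\cA$ is compact in $L^\infty(\Omega)$, and $\rho\|R(\sigma)-R(\sigma')\|\le c\|\sigma-\sigma'\|_{L^\infty}$ by \eqref{eq:ident} and the energy estimate. All later steps are linear or convex problems.

\begin{algorithm}
\caption{Continuation method for EIT}\label{alg}
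\begin{algorithmic}[1]
\STATE Choose $\sigma^0\in\cA$ with $\rho\|R(\sigma^0)-R^\delta\|\le\delta_0/2$, and set $n:=0$.
\STATE (\texttt{REFINE}) Set $\delta_{n+1}=\max\{\delta,\delta_n/2\}$, and form the test functionals of level $\delta_{n+1}$ with $\sigma_1=\sigma_2=\sigma^n$.
\STATE (\texttt{ESTIMATE}) For each of them, compute $S_\Theta$ from \eqref{eq:ls}--\eqref{eq:S} with $\sigma=\sigma^n$.
\STATE (\texttt{SOLVE}) Find $\sigma^{n+1}\in\cA$ with $|\Theta(\sigma^{n+1}-\sigma^n)-S_\Theta|\le b_0h^s$ for all these $\Theta$.
\STATE Set $n:=n+1$. Stop if $\delta_n=\delta$, and otherwise return to Step 2.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Let $s>3$. There are constants $\rho_0,\delta_0>0$, depending only on $\Omega,\kappa,z_0,s,\lambda$ and $M$, such that for $\rho\le\rho_0$ and $0<\delta\le\rho^2$, Algorithm \ref{alg} is well defined and $\tn{\sigma^n-\sigma^\dagger}_{\delta_n}\le c$ for all $n$. It stops after $O(|\log\delta|)$ steps, with
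\[
 \err_x(\sigma^n-\sigma^\dagger)\le c\,h_\delta(t(x))^s\qquad\mbox{for all }x\in\Omega.
\]
\end{theorem}
\begin{proof}
Let $B_0\ge1$ exceed the bound in Theorem \ref{thm:main} and the bound in Proposition \ref{prop:linear} for $b=2b_0$. Choose $B$ such that $\tn{\cdot}_{\delta_n}\le B_0$ implies $\tn{\cdot}_{\delta_{n+1}}\le B$. All test functionals in the algorithm have $h\le c(\rho_0+1/\log(2+1/\delta_0))$. So we can fix $\delta_0$ and $\rho_0$, with $\rho_0^2\le\delta_0/4$, such that $h\le h_B$.

Then $\sigma^0$ exists, and $\tn{\sigma^0-\sigma^\dagger}_{\delta_0}\le B_0$ by Theorem \ref{thm:main}. Suppose that $\tn{\sigma^n-\sigma^\dagger}_{\delta_n}\le B_0$. By Lemma \ref{lem:estimate}, $\sigma^\dagger$ is feasible in \texttt{SOLVE}. Hence $\sigma^{n+1}$ exists, and $|\Theta(\sigma^{n+1}-\sigma^\dagger)|\le2b_0h^s$ for all test functionals of level $\delta_{n+1}$. Proposition \ref{prop:linear} gives $\tn{\sigma^{n+1}-\sigma^\dagger}_{\delta_{n+1}}\le B_0$.
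\end{proof}

\subsection{Finite element discretization}
Let again $s>1$. Let $\Omega$ be a polygon, and let $\cT$ be a shape regular mesh whose vertices include the endpoints of the electrodes. Let $(u_\cT,U_\cT)$ be the piecewise linear Galerkin solution of \eqref{eq:cem}, and write $R_\cT(\sigma)I=U_\cT$. The residual estimator for the state, as in \cite{JXZ}, is
\[
 \eta(I)^2=\sum_{\Delta\in\cT}h_\Delta^2\|\nabla\cdot(\sigma\nabla u_\cT)\|^2_{L^2(\Delta)}+\sum_Fh_F\|J_F\|^2_{L^2(F)}.
\]
Here $J_F$ is the flux jump on interior edges $F$, and the residual of the boundary condition on boundary edges. We put $\eta_\cT^2=\rho\max_{|I|=1}\eta(I)^2$. In this subsection, constants also depend on the shape regularity.

\begin{corollary}\label{cor:apost}
Let $\sigma\in\cA$ be any reconstruction, and let $\bar\delta=\delta+\rho\|R_\cT(\sigma)-R^\delta\|+\eta_\cT^2$. Then
\[
 \err_x(\sigma-\sigma^\dagger)\le c\,h_{\bar\delta}(t(x))^s\qquad\mbox{for all }x\in\Omega.
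\]
\end{corollary}
\begin{proof}
By Galerkin orthogonality, $\langle(R(\sigma)-R_\cT(\sigma))I,I\rangle$ is the squared energy norm of the discretization error. The usual residual argument bounds it by $c\eta(I)^2$. The constant does not depend on the electrodes, because the Scott--Zhang interpolation error \cite{SZ} is controlled by the gradient alone. Hence $\rho\|R(\sigma)-R(\sigma^\dagger)\|\le c\bar\delta$, and Theorem \ref{thm:main} applies.
\end{proof}

Within the class $\cA$, this addresses the stopping question in \cite[Remark 4.1]{JXZ}. If an adaptive method is stopped once the discrete misfit and $\eta_\cT^2$ are $O(\delta)$, its output has the accuracy \eqref{eq:h} everywhere. At a fixed depth, it suffices that they are $O(\delta^\theta)$ for some fixed $\theta>0$.

Formula \eqref{eq:h} also prescribes a mesh on which to represent the conductivity.

\begin{corollary}\label{cor:mesh}
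Let $0<\delta\le1$, and let $\cT_\delta$ be a shape regular mesh with $h_\Delta\asymp h_\delta(t(x))$ for $x\in\Delta$. Then
\[
 \#\cT_\delta\asymp\ell^{-1}\min\{\ell^{-1},\log(2+\rho/\eps)\}\le cL\log(2+1/\delta).
\]
If $s\le2$, the nodal interpolant on $\cT_\delta$ of any $\sigma\in\cA$ with $\rho\|R(\sigma)-R^\delta\|\le\delta$ approximates $\sigma^\dagger$ with local error at most $c\,h_\delta(t(x))^s$.
\end{corollary}
\begin{proof}
We have $\#\cT_\delta\asymp\int_0^{r_1}h_\delta(t)^{-2}dt$. If $\rho\le\eps$, the integral is of order $1/\eps$. Otherwise put $\Lambda=\log(2+\rho/\eps)$. For $t\le\rho\Lambda$ we have $h_\delta(t)\asymp\rho$. For larger $t$ we have $h_\delta(t)\ge t/(\Lambda+\log(t/\rho))$, and this range contributes at most $c\Lambda/\rho$. This proves the count. The last assertion follows from Theorem \ref{thm:main} and the interpolation error bound $ch_\Delta^s$.
\end{proof}

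Only $O(\min\{L,\log(2+1/\delta)\}^2)$ of these elements lie in any fixed compact subset of $\Omega$. By Theorem \ref{thm:lower}, a finer mesh cannot improve the order of the worst-case error there. This is consistent with the coarse central elements observed in \cite{JXZ}.

\section{Concluding remarks}
In this work we have identified the resolution of planar EIT with the complete electrode model as a function of the depth, the noise level and the electrode spacing. The upper bound holds for the nonlinear problem on a H\"older ball of any radius. It comes with lower bounds, a convergent continuation method, and an a posteriori estimate for the true error.

Several questions remain open. First, our proof relies on complex analysis and does not extend directly to three dimensions. Second, it requires $s>1$, and so it does not cover minimizers for the $H^1$ penalty of \cite{JXZ} or for total variation. Third, where the term $\rho$ dominates in \eqref{eq:h}, our lower bound contains $\rho t$ in its place, which leaves a gap at small depth. Finally, Algorithm \ref{alg} is formulated in function space, with a continuum of linear constraints and constants that we have not optimized. We have neither implemented it nor analyzed the cost of a fully discrete version.

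\end{document}
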